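\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\Obq}{\operatorname{Obs}^q}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\pf}{pf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Non-perturbative BV Quantization and the Determinant Line]{Non-perturbative Batalin-Vilkovisky Quantization and the Determinant Line of an Interacting Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

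\begin{document}
\begin{abstract}
We construct the Batalin-Vilkovisky observables of a class of interacting Euclidean field theories, with $\hbar=1$ and arbitrary complex coupling constants. The class contains the sine-Gordon model for $\beta^2<4\pi$, as well as interacting fermions with non-trivial determinant line bundle. We prove that the observables satisfy a completed form of the descent axiom for factorization algebras, and that on a closed manifold they resolve the determinant line.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this article is to show that the Batalin-Vilkovisky (BV) formalism can compute the path integral of an \emph{interacting} quantum field theory exactly, and from local data. Rabinovich \cite{R} proved that the BV complex of a family of massless free fermions resolves the determinant line bundle of \cite{Q,BF}. He observed that the determinant line thereby becomes the space of global sections of a factorization algebra. For interacting theories, the factorization algebras of Costello and Gwilliam \cite{C,CG} are defined over formal power series in $\hbar$. Here we construct complexes with no formal parameter, and we extend both conclusions of \cite{R} to them.

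We first describe the theories. Let $M$ be a closed Riemannian manifold of dimension $d\ge2$. The fermions $\psi_a$ are odd sections of finitely many Hermitian bundles $E_a$, $a\geq 1$. Their free action is given by elliptic differential operators
\[
A_a:\Gamma(E_a)\to\Gamma(E_a^\vee)
\]
of orders $s_a\ge1$, which are skew-symmetric as bilinear forms. When $d=2$ we also allow bosons $\phi:M\to\R^N$, with operator $A_0=\nabla^*\nabla+\mu^2$, $\mu>0$. Put $A=\bigoplus_{a\geq0} A_a$. The determinant (or Pfaffian) line of the theory is
\[
\Det A=\Lambda^{top}(\ker A)^\vee .
\]
For $A=D^+\oplus-(D^+)^\vee$, with $D$ a Dirac operator, it is the line $\Det D$ of \cite{R}.

The action is $S=S_0+V$, where $S_0$ is the free action and $V$ is a finite sum of terms
\[
\int_M e^{i\alpha\cdot\phi(x)}\,v(x,\psi(x))\,dx .
\]
Here $\alpha\in\R^N$, and $v$ is an even polynomial with smooth complex coefficients, homogeneous of some degree $k_a$ in each $\psi_a$. The \emph{scaling dimension} of such a term is
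\[
\frac{|\alpha|^2}{4\pi}+\sum_a k_a\,\frac{\max(d-s_a,0)}2 .
\]
We assume that every term has scaling dimension less than $1$. On a surface, this is the whole range in which power counting calls for no renormalization beyond normal ordering. The following theories are examples.
\begin{itemize}
\item The massive sine-Gordon model $V=z\int\cos\beta\phi$ on any closed surface, with $\beta^2<4\pi$ and $z\in\C$.
\item Second-order (``symplectic'') fermions on a surface, with any even potential. They may be coupled to the bosons, and linearly to massless Weyl fermions.
\item In any dimension, chiral fermions with any even potential and the higher-derivative operator $D^+(1+D^-D^+)^k$, $2k+1\ge d$. The determinant line is again $\Det D$.
\end{itemize}

In the BV complex, the coboundaries of degree zero are the total derivatives, whose path integrals should vanish. The linear functionals on $H^0$ are therefore the solutions of the Schwinger-Dyson equations. In a free theory these equations lower the polynomial degree, and they can be solved recursively. An interaction makes them raise the degree as well, so one has to complete the space of observables. On the other hand, the descent axiom asks that every observable be assembled from observables supported near finite sets, which is a property of polynomials. We meet both demands by using absolutely convergent sums of integrals of products of point fields. The norms do not involve the coupling constants, and neither a functional measure nor a global Green's function enters the construction. We call the resulting complexes $\Obq(U)$, for $U\subset M$ open.

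\begin{theorem}\label{thm:main}
Suppose that $V$ has scaling dimension less than $1$. Its coefficients may be complex and of any size.
\begin{enumerate}
\item The complexes $\Obq(U)$, with differential $\Delta-\{S,\cdot\}$, form a prefactorization algebra on $M$. The complex $\Obq(U)$ depends only on the restriction of the theory to $U$.
\item There is a canonical quasi-isomorphism
\[
\Phi:\Obq(M)\to\Det A .
\]
The element $\Phi(F)$ is the sum of the perturbation series for $\int Fe^{-S}$, which converges to an entire function of the coupling constants. In a smooth family of theories, $\Phi$ is smooth in the sense of Definition \ref{def:smooth}.
\item For every tame Weiss cover $\mathfrak U$ of an open set $U$, the augmentation
\[
\widehat C(\mathfrak U,\Obq)\to\Obq(U)
\]
of the completed \v Cech complex is a quasi-isomorphism. For every Weiss cover, tame or not, a compatible equicontinuous family of states on its members glues to a unique state on $U$.
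\end{enumerate}
\end{theorem}

The terms in the last part are defined in Section \ref{subsec:covers}. A state is a continuous solution of the Schwinger-Dyson equations. The completion allows absolutely convergent sums; it plays the role that completion along a filtration plays in \cite{CG}. Tameness is a lower bound on the size of the members of a cover. It holds for the covers by disjoint unions of small balls that one uses to glue factorization algebras.

Two consequences are drawn in Section \ref{subsec:appl}. The Schwinger-Dyson equations have exactly one continuous solution up to scale, with no assumption of positivity or weak coupling. Moreover, the determinant line and the exact partition function $\Phi(1)$ can be recovered from the observables on disjoint unions of arbitrarily small balls.

\subsection{Future Directions}
The theorem does not reach the Yukawa or Gross-Neveu interactions of first-order Dirac fermions on a surface, whose dimensions are $1$ and $2$, or the sine-Gordon model with $\beta^2\geq4\pi$. There $V^2$ has infinite norm. It also omits polynomial bosonic potentials. For these one should expect a different answer, since in zero dimensions the BV cohomology already counts the contours of integration \cite{JF}. Finally, we prove descent at the cochain level only for tame covers. It would be useful to find a completion for which this restriction can be dropped.

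\subsection{Organization of the paper}
Section \ref{sec:findim} gives a contracting homotopy for finite-dimensional Gaussian BV complexes. Section \ref{sec:det} recalls the determinant line bundle and disposes of zero modes. In Section \ref{sec:infdim} we define the observables and prove Theorem \ref{thm:main}. The method is to apply the finite-dimensional homotopy to the values of the fields on a finite subset of $M$, and then to integrate over all finite subsets. The estimates that permit this are proved in Appendix \ref{sec:app}.

\subsection{Related Work}
For free theories, the relation between BV cohomology and determinants is due to \cite{R} and, in an algebraic setting, to Gwilliam and Haugseng \cite{GH}. Perturbative factorization algebras for interacting theories are constructed in \cite{CG,GR}, and our proof of descent adapts the partition of unity argument of \cite{CG}. Multilocal functionals, and the conjugation of the BV differential by $e^{V}$, appear over formal series in the work of Fredenhagen and Rejzner \cite{FR}. Johnson-Freyd \cite{JF} treats non-perturbative BV integrals in finite dimensions, and asks how far the method extends to field theory.

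The existence of the models and the convergence of their perturbation series rest on classical ideas. For the sine-Gordon model see Fr\"ohlich \cite{F}; local nets in Lorentzian signature are constructed in \cite{BFR}, and composite Euclidean observables in \cite{GuP}. Lemma \ref{lem:onsager} is a form of Onsager's inequality, and its use with nearest-neighbor distances comes from \cite{GP,JSW}. Determinant bounds for fermions go back to Caianiello \cite{Ca}, and multiscale Gram bounds to Gaw\k edzki and Kupiainen \cite{GK}. Uniqueness for an integration by parts formula, within a class of probability measures, is proved for the exponential interaction in \cite{DGT}. To our knowledge, neither the BV cohomology nor descent has previously been established at numerical coupling for any of the interacting examples above.

\subsection{Conventions}
\begin{itemize}
\item We write $E=E_0\oplus E_1\oplus\cdots$, where $E_0$ is the trivial bundle $\C^N$, and $u=(\phi,\psi)$. ``Graded symmetric'' means symmetric on bosons and skew on fermions.
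\item For sections $f$ of $E$ and $g$ of $E^\vee$, the pairing $\ip{g,f}$ includes integration over $M$. The linear observable $\ip{g,u}$ is written $u(g)$. The derivation $\partial_f$ sends $u(g)$ to $\ip{g,f}$, and $S_0$ is normalized by $\partial_fS_0=u(Af)$.
\item Antifields have degree $-1$ and the parity opposite to that of their fields. Signs follow this total parity, and derivatives act from the left.
\item We embed $M$ in a Euclidean space with diameter at most $1$, and $|x-y|$ is the Euclidean distance.
\item Constants $C$ may depend on the theory and on the indices $m,p$ of the norms. They never depend on a configuration of points or on its cardinality.
\end{itemize}

\section{Finite-dimensional theories}\label{sec:findim}
\subsection{The Gaussian BV complex}
Let $u_i$ be coordinates on a finite-dimensional super vector space, the even ones being denoted $\phi$, and let $\xi_i$ be antifields. We work with functions $\int e^{i\alpha\cdot\phi}q_\alpha(u,\xi)\,d\nu(\alpha)$. Here $\alpha$ runs over a bounded set of real vectors, and the $q_\alpha$ are polynomials of bounded degree with $\nu$-integrable coefficients.

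Let $G$ be an even, graded symmetric matrix. We do not assume that it is positive or invertible. Put $\partial_i=\partial/\partial u_i$ and
\begin{equation}\label{eq:dG}
d_G=\sum_i\Big(\sum_jG_{ij}\partial_j-u_i\Big)\frac{\partial}{\partial\xi_i},
\qquad \partial_G=\frac12\sum_{i,j}G_{ij}\partial_j\partial_i .
\end{equation}
Then $[\partial_G,u_i]=\sum_jG_{ij}\partial_j$. Our functions are entire of exponential type, so the series $e^{s\partial_G}$ converges on them and commutes with the integral over $\alpha$. Explicitly,
\begin{equation}\label{eq:wick}
e^{s\partial_G}\big(e^{i\alpha\cdot\phi}q\big)=e^{-s\,\alpha\cdot G\alpha/2}\,e^{i\alpha\cdot\phi}\,(e^{s\partial_G}q)(\phi+isG\alpha,\psi,\xi).
\end{equation}
The Gaussian expectation is $\ip F=(e^{\partial_G}F)(0)$. Let $\Theta_t$ multiply all the variables by $t$, and let $\kappa^*=\sum\xi_i\partial_i$. The next lemma is the usual Ornstein-Uhlenbeck form of the Poincar\'e lemma.

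\begin{lemma}\label{lem:homotopy}
We have $d_G^2=0$ and $\ip{d_GF}=0$. The operator
\[
H=-\int_0^1\Theta_t\,e^{(1-t^2)\partial_G}\,\kappa^*\,\frac{dt}t
\]
satisfies $d_GHF+Hd_GF=F-\ip F$.
\end{lemma}
\begin{proof}
Let $\kappa=\sum u_i\,\partial/\partial\xi_i$. Then $d_G=-e^{-\partial_G}\kappa e^{\partial_G}$, which gives the first two claims. The derivation $\kappa\kappa^*+\kappa^*\kappa$ is the Euler operator. Hence $H_0=\int_0^1\Theta_t\kappa^*\,dt/t$ satisfies $(\kappa H_0+H_0\kappa)F=F-F(0)$. The integral converges because every term of $\kappa^*F$ contains an antifield. Finally, $\partial_G\Theta_t=t^2\Theta_t\partial_G$ and $[\partial_G,\kappa^*]=0$, so $H=-e^{-\partial_G}H_0e^{\partial_G}$.
\end{proof}

If $F$ depends only on some of the pairs $(u_i,\xi_i)$, then so do $d_GF$ and $HF$, and they involve only the corresponding submatrix of $G$. This is what will allow us to pass to infinite dimensions.

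\subsection{Fermions with zero action}
Let $\theta_1,\dots,\theta_\ell$ be odd variables with antifields $\theta_i^*$, and put $\Delta_\theta=\sum_i\partial_{\theta_i}\partial_{\theta^*_i}$. The following fact is also used in \cite{R}.

\begin{lemma}\label{lem:berezin}
The cohomology of $(\C[\theta,\theta^*],\Delta_\theta)$ is the line spanned by $\theta_1\cdots\theta_\ell$, in degree zero.
\end{lemma}
\begin{proof}
For $\ell=1$, the differential sends $\theta(\theta^*)^k$ to $k(\theta^*)^{k-1}$ and kills $(\theta^*)^k$. The general case follows from the K\"unneth formula.
\end{proof}

\section{The determinant line bundle construction}\label{sec:det}
\subsection{Spectral cutoffs and free expectation values}
We recall the standard construction \cite{Q,BF,Fr}. Suppose that $M$, $E$ and $A$ vary smoothly over a manifold $B$. Over the open set where $\lambda>0$ is not an eigenvalue of $A^*A$, the fermionic eigenvectors with eigenvalue less than $\lambda$ span a smooth bundle $K_\lambda$ of finite rank. The Hermitian metric turns the fermionic part of $A$ into an antilinear operator with square $-A^*A$. Consequently $K_\lambda$ and $K_\lambda^\perp$ are orthogonal for the bilinear form $\ip{A\cdot,\cdot}$.

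The bundle $\Det A$ is glued from the lines $\Lambda^{top}K_\lambda^\vee$. The transition map from $\lambda$ to $\lambda'>\lambda$ is multiplication by the top component of $e^{-S_0}$ on $K_{\lambda'}\cap K_\lambda^\perp$, which is a non-zero Pfaffian.

Let $\Pol$ be the algebra generated by the $u(g)$ with $g$ smooth. The map in the next lemma is, up to sign conventions, the degree zero part of the quasi-isomorphism of \cite{R}.

\begin{lemma}\label{lem:free}
There is a canonical non-zero linear map $\Phi_0:\Pol\to\Det A$, smooth in families, such that
\begin{equation}\label{eq:freeSD}
\Phi_0\big(\partial_fF-u(Af)F\big)=0\qquad(f\in\Gamma(E),\ F\in\Pol).
\end{equation}
The linear functionals on $\Pol$ that satisfy \eqref{eq:freeSD} form a one-dimensional space.
\end{lemma}
\begin{proof}
Let $G_\lambda$ be the inverse of the form $A$ on $K_\lambda^\perp$, which includes the bosons. Define $\Phi_0(F)$ to be the top component of the restriction of $e^{-S_0}e^{\partial_{G_\lambda}}F$ to $K_\lambda$. This map is smooth and non-zero. It respects the transition maps, by Wick's theorem for the Berezin integral over $K_{\lambda'}\cap K_\lambda^\perp$.

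If $f\in K_\lambda^\perp$, conjugation by $e^{\partial_{G_\lambda}}$ turns $\partial_f-u(Af)$ into $-u(Af)$, which vanishes on $K_\lambda$. If $f\in K_\lambda$, the conjugation has no effect, and we obtain the top component of a derivative, which is zero. This proves \eqref{eq:freeSD}.

For uniqueness, choose $g_1,\dots,g_\ell\in\Gamma(E^\vee)$ that restrict to a basis of $(\ker A)^\vee$. They span a complement to the image of $A$. Equation \eqref{eq:freeSD} removes any factor $u(Af)$ while lowering the degree, so a solution is determined by its values on products of the $u(g_i)$. Every such product except $u(g_1)\cdots u(g_\ell)$ has the form $\partial_fF$ with $f\in\ker A$.
\end{proof}

\subsection{Parametrices and zero modes}\label{subsec:zero}
Fix a graded symmetric pseudodifferential parametrix $P=\bigoplus P_a$ for $A$, depending smoothly on any parameters. Write
\[
PA=1-R,
\]
so that $R$ has a smooth kernel. The germ of $P$ along the diagonal is our normal ordering prescription, and we count it as part of the theory.

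Choose fermionic sections $g_1,\dots,g_\ell$, each lying in a single $\Gamma(E_a^\vee)$, such that the graded symmetric operator
\begin{equation}\label{eq:Ahat}
\widehat A(f,c)=\Big(Af+\sum_i c_ig_i,\ \big(-\ip{g_i,f}\big)_i\Big),\qquad (f,c)\in\Gamma(E)\oplus\C^\ell,
\end{equation}
is invertible. Sections restricting to a basis of $(\ker A)^\vee$ have this property, and they keep it for nearby values of the parameters. Let $G=\widehat A^{-1}$. It acts on distributions and preserves the label $a$, and $G-P$ has a smooth kernel.

We use the standard estimate \cite[Ch.~VI, \S4]{St} that the kernel of a pseudodifferential operator of order at most $-s$ satisfies, off the diagonal,
\begin{equation}\label{eq:kernel}
|\nabla^iK(x,y)|\le C_{i,\sigma}|x-y|^{-\sigma-i}\qquad\text{whenever }\sigma>0,\ \sigma\ge d-s.
\end{equation}
In particular, an operator of order at most $-1$ has kernel $O(|x-y|^{1-d})$. On a surface, an operator of order $-2$ has kernel $O(\log(e/|x-y|))$.

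\section{The generalization to infinite dimensions}\label{sec:infdim}
\subsection{The BV observables}
Set $h_0=0$. For $a\ge1$, fix numbers $h_a$ with
\[
\tfrac12\max(d-s_a,0)<h_a<\tfrac d2 .
\]
From now on $\psi_a$ is assigned the dimension $h_a$. We take the $h_a$ small enough that every term of $V$ has dimension at most $\gamma$, for some fixed $\gamma<1$.

Observables will be formal power series in the field $u(g)$ and the antifield $u^*(f)$. Their Taylor coefficients are graded symmetric distributions on powers of $M$. A series is \emph{supported} in a closed set $K$ if all its coefficients are supported in powers of $K$.

The antifield $u^*(f)$ stands for a shift of the field by $f$, and we wish to allow exactly those $f$ for which $Af$ is a measure. To record this condition, we introduce an auxiliary antifield $\xi(g)$, with $g$ valued in $E^\vee$, and the substitution
\[
j:\quad u^*(f)\mapsto u^*(f)+\xi(Af).
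\]

\begin{definition}
A \textbf{leg} at $x\in M$ is one of the variables $u(e\delta_x)$, $\xi(e\delta_x)$, $u^*(e\delta_x)$, where $|e|\le1$ and $e$ lies in the fiber of one $E_a^\vee$ or $E_a$. Its dimension is $h_a$.

A \textbf{local field} at $x$ is $e^{i\alpha\cdot\phi(x)}$ times a product of legs at $x$. Its dimension is $|\alpha|^2/4\pi$ plus the dimensions of the legs. We require that it have dimension at most $\gamma$, or else consist of a single leg. The local field $1$ is allowed.

A \textbf{monomial} $X$ is a finite set $Z\subset M$ with a local field $X_x$ at each $x\in Z$; we also write $X$ for the product of the $X_x$. Its \textbf{length} is the number of its legs which are not $\psi$-legs.
\end{definition}

Let $n=|Z|$. Let $r_x$ be the distance from $x\in Z$ to $Z\setminus\{x\}$, with $r_x=1$ if $n=1$. Put $L=\max_x\log(e/r_x)$, with $L=1$ if $n=0$. For an integer $p\ge2$, the \emph{weight} of $X$ is
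\[
w_p(X)=p^{\,n}L^p\prod_{x\in Z}r_x^{-\dim X_x}.
\]
Any factor $C^nL^C$ can be absorbed by increasing $p$. A monomial of length at most $m$ has at most $Cn+m$ legs.

If $\nu$ is a complex Borel measure on the monomials of length at most $m$, and $w_2$ is $|\nu|$-integrable, then $\int X\,d\nu(X)$ converges coefficient by coefficient. For a series $F$ in $u,u^*,\xi$, let $|F|_{m,p}$ be the infimum of $\int w_p\,d|\nu|$ over all such representations of $F$. The series for which this is finite for every $p$ form a Fr\'echet space $\sA_m$. Put $\sA=\bigcup_m\sA_m$. We call an operator on $\sA$ \emph{bounded} if it maps each $\sA_m$ continuously into some $\sA_{m'}$.

\begin{definition}
The \textbf{quantum observables} $\Obq(U)$ are the series $F$ in $u,u^*$, with compact support in $U$, for which $jF\in\sA$. They are graded by minus the number of antifields, and we put $\|F\|_{m,p}=|jF|_{m,p}$.
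\end{definition}

A series has many representations. For example, $e^{i\beta\phi(x)}-1$ is an integral of the monomials $i\phi(x)e^{i\alpha\phi(x)}$. The next lemma shows that all relations come from fixed finite sets. Let $\sA(Z)$ be the space of integrals of monomials located at $Z$. It is a space of functions of the kind considered in Section \ref{sec:findim}.

\begin{lemma}\label{lem:pointwise}
\begin{enumerate}
\item Let $T$ be a family of linear operators on the spaces $\sA(Z)$ which commute with integrals and with the inclusions $\sA(Z')\subset\sA(Z)$. Suppose that, for $X$ of length at most $m$, the function $TX$ is given, measurably in $X$, as an integral of monomials of length at most $m'$. Suppose also that for each $p$ their total weight $w_p$ is at most $Cw_{p'}(X)$, for some $p'$. Then $\int X\,d\nu\mapsto\int TX\,d\nu$ is a well-defined bounded operator on $\sA$.
\item A series $F\in\sA_m$ supported in $K$ can be represented by monomials located in $K$, with total weight $w_p$ at most $2|F|_{m,3p}$.
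\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi_x$ set all the variables at $x$ to zero. Write $X=\sum_{Z'\subset Z}X^{Z'}$, where
\[
X^{Z'}=\prod_{x\in Z'}(1-\pi_x)\prod_{x\in Z\setminus Z'}\pi_x\,X .
\]
Each $X^{Z'}$ is a signed sum of monomials located at $Z'$. There are at most $3^n$ of them in all, and none has greater weight than $X$. Disintegrating over $Z'$, we rewrite a representation of $F$ as $F=\int F_{Z'}\,d\varsigma(Z')$. Here $\varsigma$ is a positive measure on finite sets, and $F_{Z'}\in\sA(Z')$ is killed by $\pi_x$ for each $x\in Z'$.

Every term in the Taylor series of $F_{Z'}$ involves every point of $Z'$. Thus different sets $Z'$ contribute to disjoint parts of each power of $M$, and they cannot cancel. If $F=0$, it follows that $F_{Z'}=0$ almost everywhere, and so $\int TX\,d\nu=\int TF_{Z'}\,d\varsigma=0$. This proves (1). If $F$ is supported in $K$, then $F_{Z'}=0$ for almost every $Z'\not\subset K$, and discarding these sets proves (2).
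\end{proof}

\begin{lemma}\label{lem:mult}
Multiplication by $V$ and by $e^{\pm V}$ is bounded on $\sA$ and on $\Obq(M)$. The exponential series converges absolutely, and locally uniformly in the coefficients of $V$. Multiplication by $u(g)$, $\xi(g)$ or $u^*(f)$, with $f,g$ smooth, is bounded on $\sA$.
\end{lemma}
\begin{proof}
Each of $V$, $u(g)$, $\xi(g)$, $u^*(f)$ is an integral of local fields against bounded densities. By Lemma \ref{lem:add}, its product with a monomial $X$ on $n$ points is an integral of monomials on $n+1$ points, of total weight at most $C(n+1)^\eta w_p(X)$, where $\eta<1$. Multiplication by $V$ does not change the length. Since $(n+1)\cdots(n+k)\le2^{n+k}k!$, iteration gives
\[
\sum_k\frac{|V^kX|_{m,p}}{k!}\le 2^nw_p(X)\sum_k\frac{(2C)^k}{(k!)^{1-\eta}}\le C'w_{2p}(X).
\]
Finally, multiplication by $V$ commutes with $j$.
\end{proof}

In particular, $\Obq(M)$ contains $\Pol$ and $e^{\pm V}\Pol$. It also contains all products of antifield-free local fields at distinct points.

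\subsection{The differential}
For a finite set $Z$, choose a basis $e_i$ of $\bigoplus_{x\in Z}E_x^\vee$ adapted to the points and to the summands $E_a$. Let $e_i^\vee$ be the dual basis. We view these vectors as point measures, and put $u_i=u(e_i)$, $\xi_i=\xi(e_i)$, $u_i^*=u^*(e_i^\vee)$. Let $P_{ik}=\ip{e_k,Pe_i}$ if $e_i$ and $e_k$ lie over different points, and $P_{ik}=0$ otherwise. Let $R_{ik}=\ip{e_k,Re_i^\vee}$. On $\sA(Z)$, define
\begin{equation}\label{eq:dtilde}
\tilde d=\sum_{i,k}\Big(P_{ik}\,\partial_k\frac{\partial}{\partial\xi_i}+R_{ik}\,\partial_k\frac{\partial}{\partial u^*_i}\Big)-\sum_iu_i\frac{\partial}{\partial\xi_i}.
\end{equation}
For bosons, $|P_{ik}|\le CL$. For fermions of type $a$ at $x$ and $y$, \eqref{eq:kernel} gives $|P_{ik}|\le Cr_x^{-h_a}r_y^{-h_a}$, which is the weight of the two legs removed. By Lemma \ref{lem:pointwise}, $\tilde d$ is a bounded operator on $\sA$, and it does not enlarge supports.

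For smooth $f'$, let $\mathscr D_{f'}$ be the derivation that kills $u$ and satisfies
\[
\mathscr D_{f'}\xi(g)=\ip{g,f'},\qquad \mathscr D_{f'}u^*(f)=-\ip{Af,f'} .
\]
A series lies in the image of $j$ if and only if every $\mathscr D_{f'}$ kills it. To see the ``if'' direction, subtract $j$ of its value at $\xi=0$ and consider the term of lowest degree in $\xi$. Since $\tilde d$ graded commutes with these derivations, there is a unique bounded operator $d_0$ on $\Obq(M)$ with $jd_0=\tilde dj$.

\begin{definition}
The \textbf{quantum differential} is $d_V=d_0-\{V,\cdot\}$, where $\{V,\cdot\}$ is the derivation that kills $u$ and sends $u^*(f)$ to $\partial_fV$.
\end{definition}

\begin{remark}\label{rem:reg}
This is the usual operator $\Delta-\{S,\cdot\}$. If $F$ contains no antifields, then
\[
d_V\big(u^*(f)F\big)=\partial_{f^{reg}}F-(\partial_fS)F,
\]
where
\[
f^{reg}(x)=\int_{y\ne x}P(x,y)\,(Af)(dy)+(Rf)(x).
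\]
For smooth $f$ we have $f^{reg}=f$. If $f$ is a Green's function with pole $x$, then $f^{reg}(x)$ is its finite part at $x$. This rule is the only renormalization in the construction. It makes a local field behave as its normal ordered version.
\end{remark}

\begin{proposition}\label{prop:conj}
We have $d_V=e^Vd_0e^{-V}$. In particular, $d_V$ is a bounded operator on $\Obq(M)$.
\end{proposition}
\begin{proof}
In the product of $V$ with a monomial, the new point lies outside $Z$ almost everywhere. By \eqref{eq:dtilde}, the commutator $[\tilde d,V]$ is therefore the derivation
\[
\xi(g)\mapsto\partial_{Pg}V,\qquad u^*(f)\mapsto\partial_{Rf}V .
\]
As $PA+R=1$, this gives $[d_0,V]=\{V,\cdot\}$. The right side commutes with multiplication by $V$, so $[d_0,V^k]=kV^{k-1}\{V,\cdot\}$. Now sum over $k$, using Lemma \ref{lem:mult}.
\end{proof}

We will see that $d_0^2=0$ in Section \ref{subsec:proof}. Multiplication by $e^{-V}$ does not preserve supports, so the proposition compares the free and interacting complexes only on all of $M$.

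\subsection{Covers, states and families}\label{subsec:covers}
Recall that an open cover $\mathfrak U=\{U_\iota\}$ of $U$ is a \emph{Weiss cover} if every finite subset of $U$ lies in some $U_\iota$.

\begin{definition}
A Weiss cover is \textbf{tame} if for each compact $K\subset U$ there is a $c\in(0,1)$ with the following property. For every $n\ge1$ and any $n$ points of $K$, the closed balls of radius $c^n$ about these points all lie in one $U_\iota$.
\end{definition}

\begin{definition}
Fix a compact $K\subset U$ and an integer $m$. Consider the elements of $\bigoplus\Obq(U_{\iota_0}\cap\dots\cap U_{\iota_q})$ whose components $F_{\iota_0\dots\iota_q}$ are supported in $K$ and lie in $j^{-1}\sA_m$. Complete this space for the norms $\sum\|F_{\iota_0\dots\iota_q}\|_{m,p}$, and let $\widehat C_q$ be the union of the completions over $K$ and $m$. The \textbf{completed \v Cech complex} $\widehat C(\mathfrak U,\Obq)$ is $\bigoplus_q\widehat C_q[q]$, with the sum of $d_V$ and the \v Cech differential.
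\end{definition}

\begin{definition}
A \textbf{state} on $U$ is a linear functional $\omega$ on the degree zero part of $\Obq(U)$ which vanishes on coboundaries and is continuous. Continuity means that for each compact $K\subset U$ and each $m$ there are $C,p$ with $|\omega(F)|\le C\|F\|_{m,p}$ for all $F$ supported in $K$. A family of states on the $U_\iota$ is \textbf{compatible} if its members agree on overlaps. It is \textbf{equicontinuous} if, for each compact $K\subset U$ and each $m$, the same $C,p$ serve for all $\iota$.
\end{definition}

\begin{definition}\label{def:smooth}
Consider a smooth family of theories over $B$, with fixed frequencies $\alpha$. We call $\Phi$ \textbf{smooth} if $\Phi(e^{V'}F)$ is a smooth section of $\Det A$ for every smooth family of polynomials $F\in\Pol$ and of interactions $V'$ of dimension at most $\gamma$, and if these sections span every fiber.
\end{definition}

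\subsection{Applications}\label{subsec:appl}
Before turning to the proof, we draw two consequences of Theorem \ref{thm:main}.

\begin{corA}
The states on $M$ form a one-dimensional space, canonically dual to $\Det A$. A state with $\omega(1)=1$ exists if and only if $\Phi(1)\neq0$, and it is then unique. If $\Phi(1)=0$, the observable $1$ is a coboundary.
\end{corA}
\begin{proof}
This follows from part (2) of the theorem, whose proof shows that $\Phi$ is continuous.
\end{proof}

For the sine-Gordon model, the equations imposed on a state are
\[
\omega\big(\phi(A_0f)F\big)=\omega\big(\partial_{f^{reg}}F\big)+z\beta\int_Mf(y)\,\omega\big(F\sin\beta\phi(y)\big)\,dy .
\]
They are imposed also for $f$ with Green's function singularities at the points where $F$ is inserted, and after integration over those points. Corollary A says that they characterize the correlation functions for every $z\in\C$.

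\begin{corB}
Fix any open cover of $M$. Let $\mathfrak U$ consist of the finite disjoint unions of embedded geodesic balls, each ball lying in a member of that cover. Then $\widehat C(\mathfrak U,\Obq)\simeq\Det A$, and the class of the unit corresponds to the partition function $\Phi(1)$.
\end{corB}
\begin{proof}
We need only check that $\mathfrak U$ is tame. Start with the geodesic balls of radius $\epsilon/n$ about $n$ given points. Whenever two balls meet, replace them by one ball that contains both and has radius at most the sum of their radii. We end with disjoint balls of radius at most $\epsilon$. For small $\epsilon$, independent of $n$, their union belongs to $\mathfrak U$.
\end{proof}

\begin{remark}
In a family, the lines $H^0\Obq(M_b)$ form a smooth bundle isomorphic to $\Det A$, whatever the interaction. This bundle is the obstruction to regarding expectation values as functions on $B$. In this sense the anomaly receives no corrections, perturbative or otherwise, in the theories considered here.
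\end{remark}

\subsection{Proof of main theorem}\label{subsec:proof}
We begin with the global statement.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Proposition \ref{prop:conj}, it suffices to compute the cohomology of $d_0$ on $\Obq(M)$.

\emph{Step 1: removing the zero modes.} Choose $g_1,\dots,g_\ell$ as in Section \ref{subsec:zero}, and put $W=\sum_i\theta_i\,u(g_i)$. This element is nilpotent. By Lemma \ref{lem:mult}, multiplication by $e^W$ is an automorphism of $\Obq(M)\otimes\C[\theta,\theta^*]$. The proof of Proposition \ref{prop:conj} gives
\[
\hat d:=e^W(d_0+\Delta_\theta)e^{-W}=d_0+\Delta_\theta-\{W,\cdot\},
\]
where $\{W,\cdot\}$ sends $u^*(f)$ to $-\sum\ip{g_i,f}\theta_i$ and $\theta_i^*$ to $u(g_i)$.

\emph{Step 2: a change of antifields.} Let $\zeta_1,\dots,\zeta_\ell$ be new antifields for the $\theta_i$. Write $\xi(g,c)=\xi(g)+\sum c_i\zeta_i$ and $\theta^*(c)=\sum c_i\theta_i^*$. Let $\sB$ be the part of $\sA$ that does not involve $u^*$, tensored with $\C[\theta,\zeta]$. The substitution
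\[
\Psi:\quad u^*(f)+\theta^*(c)\mapsto\xi\big(\widehat A(f,c)\big)
\]
is invertible on series with distributional coefficients. We claim that it maps $\Obq(M)\otimes\C[\theta,\theta^*]$ onto $\sB$.

First, $\Psi$ is $j$ followed by the substitution $u^*(f)\mapsto-\sum\ip{g_i,f}\zeta_i$, $\theta^*_i\mapsto\xi(g_i)$. On a monomial, the latter deletes legs and multiplies by the $\xi(g_i)$. It takes values in $\sB$ by Lemma \ref{lem:mult}.

Conversely, let $(f,c)=G(e\delta_x,0)$. Then $j\Psi^{-1}$ acts on a leg by
\begin{equation}\label{eq:inverse}
\xi(e\delta_x)\mapsto u^*(f)+\xi(e\delta_x)-\sum c_i\,\xi(g_i)+\theta^*(c).
\end{equation}
Here $|c|\le C$ and $|f(y)|\le C|x-y|^{1-d}$. It sends each $\zeta_i$ to a combination of smooth antifields. Apply Lemmas \ref{lem:move} and \ref{lem:mult} to the boundedly many antifields of a monomial, one after another. This shows that $j\Psi^{-1}$ maps $\sB$ into $\sA\otimes\C[\theta,\theta^*]$, and proves the claim.

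For a finite set $Z$, let the index $i$ now run over the $\theta$ variables as well. Put $G_{ik}=\ip{e_k,Ge_i}$, except that
\begin{equation}\label{eq:Gdiag}
G_{ik}=\ip{e_k,(G-P)e_i}\quad\text{if $e_i$ and $e_k$ lie over the same point of $M$}.
\end{equation}
This matrix is graded symmetric. For the section $f$ in \eqref{eq:inverse}, the identity $f=PAf+Rf$ shows that $f^{reg}=f$ away from $x$. It also shows that $f^{reg}(x)$ is the value at $x$ of the smooth section $f-P(e\delta_x)$. Substituting \eqref{eq:inverse} in \eqref{eq:dtilde}, we conclude that $\Psi\hat d\,\Psi^{-1}$ acts on monomials located at $Z$ as the operator $d_G$ of \eqref{eq:dG}. In particular $\hat d^2=0$, and hence $d_0^2=d_V^2=0$.

\emph{Step 3: the homotopy.} The entries $G_{ik}$ do not depend on the other points of $Z$. So the operators $H$ and $\ip\cdot$ of Lemma \ref{lem:homotopy} are compatible with inclusions of finite sets.

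If $X$ has length at most $m$, then $\kappa^*X$ is a combination of at most $C(n+1)$ monomials with bounded coefficients. Each has the same weight as $X$, has length at most $m+1$, and contains an antifield. Lemma \ref{lem:gauss} bounds the integrand of $HX$ uniformly in $t$, since the antifield cancels the factor $1/t$. Thus $HX$ has total weight at most $C^{n+1}L^{m+1}w_p(X)$. The same lemma, at $t=0$, bounds $\ip X$.

By Lemma \ref{lem:pointwise}, applied to each coefficient in $\theta$ and $\zeta$, both $H$ and $\ip\cdot$ are bounded operators on $\sB$. Integrating the identities of Lemma \ref{lem:homotopy}, we find that $\ip\cdot:\sB\to\C$ is a quasi-isomorphism. By Lemma \ref{lem:berezin} and the K\"unneth formula, $F\mapsto F\theta_1\cdots\theta_\ell$ is a quasi-isomorphism from $(\Obq(M),d_0)$ to the tensor product complex. Its image is fixed by $e^W$. We conclude that
\[
\omega_0:(\Obq(M),d_0)\to\C,\qquad\omega_0(F)=\ip{\Psi(F)\,\theta_1\cdots\theta_\ell},
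\]
is a continuous quasi-isomorphism.

\emph{Step 4: the determinant line.} Let $F_0=u(g_1)\cdots u(g_\ell)$. The functional $\ip\cdot$ kills $\hat d(\theta^*_iF)=\partial_{\theta_i}F-u(g_i)F$ for every polynomial $F$ in $u$ and $\theta$. Using this $\ell$ times gives $\omega_0(F_0)=\pm1$. So the restriction of $\omega_0$ to $\Pol$ is a non-zero solution of \eqref{eq:freeSD}. By Lemma \ref{lem:free}, it is proportional to $\Phi_0$.

It follows that $\Phi_0$ extends to a cochain map $(\Obq(M),d_0)\to\Det A$. The extension is unique, since $H^0$ is one-dimensional. In particular it does not depend on the $g_i$. We define
\begin{equation}\label{eq:Phi}
\Phi(F)=\Phi_0(e^{-V}F)=\frac{\Phi_0(F_0)}{\omega_0(F_0)}\sum_{k\ge0}\frac{(-1)^k}{k!}\,\omega_0(V^kF).
\end{equation}
This is a quasi-isomorphism for $d_V$. On monomials, $\omega_0$ is given by Wick's theorem, with the self-contractions \eqref{eq:Gdiag}. Hence \eqref{eq:Phi} is the normal ordered perturbation series. It converges to an entire function of the couplings by Lemma \ref{lem:mult}.

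\emph{Step 5: families.} Trivialize the family near a point of $B$, and keep the $g_i$ fixed. The section $\Phi_0(F_0)$ is smooth, so we must show that $\omega_0(e^{V'-V}F)$ is smooth. By the proof of Lemma \ref{lem:mult}, it equals
\[
\int c_b(X)\,\ip{X\theta_1\cdots\theta_\ell}_b\,d\nu(X).
\]
Here $\nu$ is a fixed measure on monomials of bounded length which integrates every $w_p$, and each derivative of $c_b(X)$ in $b$ is $O(C^n)$. It therefore suffices to bound each derivative of the Gaussian expectation by $Cw_p(X)$, for some $p$.

The derivatives of $G$ in $b$ are pseudodifferential operators of the same orders as $G$, and the diagonal entries \eqref{eq:Gdiag} are smooth in $b$. In the proof of Lemma \ref{lem:gauss}, differentiating the bosonic factors or the contractions with $\theta$ thus costs a fixed power of $(n+1)L$. For the Pfaffians, apply Lemma \ref{lem:gram} to a Taylor polynomial of $G$ in $b$, evaluated on a complex polydisc, and use Cauchy's estimate. This gives the required bound. Finally, the sections $\Phi(e^VF)=\Phi_0(F)$, $F\in\Pol$, span each fiber.
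\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We have seen that $d_V^2=0$. Neither $d_0$ nor $\{V,\cdot\}$ enlarges supports, so $\Obq(U)$ is a subcomplex of $\Obq(M)$.

Suppose that we add to $P$ a smooth kernel $Q$ vanishing on the diagonal. Then $R$ changes by $-QA$, and the two resulting changes in \eqref{eq:dtilde} cancel on the image of $j$. So $d_V$ is unaffected if we cut $P$ off to an arbitrarily small neighborhood of the diagonal. On a compact subset of $U$, a different embedding changes distances by a bounded factor, and hence changes weights by at most $C^{n+1}$. With Lemma \ref{lem:pointwise}(2), this shows that $\Obq(U)$ depends only on the theory on $U$.

The structure maps are given by the product of power series, which is associative, graded commutative and unital. Let $F$ and $F'$ have disjoint compact supports $K$ and $K'$. Represent $jF$ and $jF'$ by monomials $X$ and $X'$ located in $K$ and $K'$, on $n$ and $n'$ points. Then
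\[
w_p(XX')\le C^{n+n'+1}w_p(X)w_p(X'),
\]
where $C$ depends on the distance from $K$ to $K'$. Hence $FF'$ is an observable. We may assume that the kernels of $P$ and $R$ vanish on $K\times K'$ and $K'\times K$. Then \eqref{eq:dtilde} has no cross terms, and $d_V(FF')=(d_VF)F'\pm F\,d_VF'$.
\end{proof}

For descent we need a substitute for a partition of unity.

\begin{lemma}\label{lem:partition}
Let $\mathfrak U$ be a Weiss cover of $U$, and let $K\subset U$ be compact. On observables of degree $-k$ supported in $K$, there are bounded operators $\rho_{\iota,n}$, $n\ge0$, with the following properties.
\begin{enumerate}
\item They do not enlarge supports, and $\rho_{\iota,n}F\in\Obq(U_\iota)$. For each $n$, only finitely many are non-zero.
\item If $jF\in\sA_m$, then $\sum_n\big(\sum_\iota\rho_{\iota,n}F\big)$ converges to $F$ in each norm $\|\cdot\|_{m,p}$.
\item If $k=0$, or if $\mathfrak U$ is tame, then for all $m,p$ there are $C,p'$ such that
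$\sum_{\iota,n}\|\rho_{\iota,n}F\|_{m,p}\le C\|F\|_{m,p'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $K^{n+k}$ is compact, there is an $\epsilon_n\in(0,1]$ such that the closed $\epsilon_n$-neighborhood of any $n+k$ points of $K$ lies in some $U_\iota$. For a tame cover we take $\epsilon_n=c^{n+k}$.

Divide $K$ into finitely many Borel cells of diameter at most $\epsilon_n$. Let $s$ be the largest order of the $A_a$. Choose $O(\epsilon_n^{-d})$ smooth functions $\chi_v$ that sum to $1$ near $K$, with $C^s$ norms $O(\epsilon_n^{-s})$, whose supports meet $K$ and have diameter at most $\epsilon_n$.

Given an $n$-point set $Z'\subset K$ and a tuple $\mathbf v=(v_1,\dots,v_k)$, choose an index $\iota(Z',\mathbf v)$ such that $U_\iota$ contains the closures of the cells meeting $Z'$ and the supports of the $\chi_{v_i}$. We let the choice depend only on $n$, on those cells, and on the unordered tuple. A Taylor coefficient of $F$ is a measure in $k$ antifield positions $z_1,\dots,z_k$ and in some field positions. Let $Z'$ be the \emph{set} of field positions. The operator $\rho_{\iota,n}$ multiplies the coefficient by
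\[
\mathbf 1_{|Z'|=n}\sum_{\mathbf v:\ \iota(Z',\mathbf v)=\iota}\chi_{v_1}(z_1)\cdots\chi_{v_k}(z_k).
\]
The claims about supports and finiteness in (1) are then clear.

To estimate $\rho_{\iota,n}$, represent $jF$ by monomials located in $K$, and write each exponential as $(e^{i\alpha\cdot\phi}-1)+1$. A monomial $X$ located at $Z$ splits into at most $2^{|Z|}$ terms. In each of them, all Taylor terms have the same set $Z'\subset Z$ of field positions. Since $\sum_\iota\rho_{\iota,n}$ selects the terms with $|Z'|=n$, this proves (2).

Multiplying an antifield of $F$ by $\chi$ corresponds, on $jF$, to the substitution
\[
\xi(g)\mapsto\xi(\chi g)+\xi([A,\chi]Pg),\qquad u^*(f)\mapsto u^*(\chi f)+\xi([A,\chi]Rf).
\]
Indeed, this sends $u^*(f)+\xi(Af)$ to $u^*(\chi f)+\xi(A\chi f)$. The order of $[A_a,\chi]$ is less than that of $A_a$. So the kernels of $[A,\chi]P$ and $[A,\chi]R$ are at most $C\|\chi\|_{C^s}|x-y|^{1-d}$. Apply Lemma \ref{lem:move} to each of the $k$ antifields, and sum over $\mathbf v$. The total weight of $\sum_\iota\rho_{\iota,n}$ on the terms of $X$, counted without cancellation, is at most
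\[
C^{|Z|+1}\,\epsilon_n^{-(d+s)k}\,w_p(X),
\]
and only $n\le|Z|$ contribute. Hence each $\rho_{\iota,n}$ is bounded. If $k=0$ or $\epsilon_n=c^{n+k}$, the middle factor is at most $C^{|Z|+1}$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $\mathfrak U$ be tame. Fix $K$, $m$ and the degree $-k$, and set
\[
(\sigma F)_{\iota\iota_0\dots\iota_q}=\sum_n\rho_{\iota,n}F_{\iota_0\dots\iota_q}.
\]
By Lemma \ref{lem:partition}, $\sigma$ extends continuously to the completed spaces. The usual computation shows that it is a contracting homotopy for the \v Cech differential on the augmented complex. Taking the union over $K$ and $m$, we see that
\[
\cdots\to\widehat C_1\to\widehat C_0\to\Obq(U)\to0
\]
is exact in each degree $-k$. Only finitely many pairs $(q,k)$ contribute to each total degree, so the augmentation is a quasi-isomorphism.

Now let $\mathfrak U$ be any Weiss cover, and let $(\omega_\iota)$ be a compatible equicontinuous family of states. For $F$ of degree zero supported in $K$, put
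\[
\omega(F)=\sum_{\iota,n}\omega_\iota(\rho_{\iota,n}F).
\]
This is continuous by Lemma \ref{lem:partition}(3). If $F\in\Obq(U_{\iota'})$, then every $\rho_{\iota,n}F$ lies in $\Obq(U_\iota\cap U_{\iota'})$, and so $\omega(F)=\omega_{\iota'}(F)$. By parts (1) and (2) of the lemma, in every degree each observable is a limit of finite sums of observables on the $U_\iota$. It follows that $\omega$ is the only continuous extension, and hence is independent of $K$. Since $d_V$ is bounded, it also follows that $\omega$ vanishes on coboundaries.
\end{proof}

\appendix
\section{Estimates on configurations of points}\label{sec:app}
Throughout the appendix, $X$ is a monomial located at a set $Z$ of $n$ points. The dimensions of all local fields are bounded by a constant smaller than $d/2$. Fix $\eta<1$ such that $\eta d$ exceeds twice that constant.

\begin{lemma}\label{lem:add}
Let $Y$ be a local field at $y\notin Z$. Let $x'$ be a point of $Z$ nearest to $y$, and put $\tau=|x'-y|$. Then
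\begin{equation}\label{eq:add}
w_p(XY)\le C\,w_p(X)\,\log^p(e/\tau)\,\tau^{-\dim Y}\max(1,r_{x'}/\tau)^{\dim X_{x'}} .
\end{equation}
Consequently $\int_Mw_p(XY_y)\,dy\le C(n+1)^\eta w_p(X)$ for any measurable family of local fields $Y_y$.
\end{lemma}
\begin{proof}
The new point has $r_y=\tau$, and $L$ grows by a factor of at most $\log(e/\tau)$. The distance $r_x$ changes only if $|x-y|<r_x$. Two such points $x$ are farther from each other than from $y$, so they subtend an angle greater than $\pi/3$ at $y$. Their number is therefore bounded. For each of them other than $x'$ we have $r_x\le|x-x'|\le2|x-y|$, so $r_x$ shrinks by a factor of at most $2$. This proves \eqref{eq:add}.

The right side of \eqref{eq:add} is at most $Cw_p(X)\tau^{-\eta d}$. The set $\{\tau<t\}$ has volume at most $C\min(1,nt^d)$, which gives $\int\tau^{-\eta d}dy\le Cn^\eta$. The case $n=0$ is trivial.
\end{proof}

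\begin{lemma}\label{lem:move}
Let $X_y$ be obtained from $X$ by deleting a leg at $x$ and inserting a leg of the same dimension at $y$. Then $X_y$ can be written as a monomial in such a way that
\[
\int_M|x-y|^{1-d}\,w_p(X_y)\,dy\le C^nw_p(X).
\]
\end{lemma}
\begin{proof}
Let $h$ be the dimension of the leg. Let $X'$ be the monomial, still located at $Z$, from which the leg has been deleted. Then $w_p(X')=r_x^hw_p(X)$. Divide $M$ into $n$ regions according to the point $x'\in Z$ nearest to $y$, and put $h'=\dim X'_{x'}$. By \eqref{eq:add}, it suffices to bound by $Cr_x^{-h}$ the integral over each region of
\[
|x-y|^{1-d}\log^p(e/\tau)\,\tau^{-h}\max(1,r_{x'}/\tau)^{h'} .
\]
We always have $|x-y|\ge\tau$, and $\tau^{1-d}\log^p(e/\tau)$ is integrable on each region.

Suppose that $x'\neq x$, and put $\delta=|x-x'|\ge\max(r_x,r_{x'})$. The part where $\tau>\delta$ contributes at most $Cr_x^{-h}$. Where $\tau\le\delta$, we use $|x-y|\ge\delta/2$ and $h+h'<d$. This part contributes at most $C\delta^{1-h}\log^p(e/\delta)\le Cr_x^{-h}$.

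Suppose that $x'=x$. The part where $\tau\ge r_x/2$ again contributes at most $Cr_x^{-h}$. If $h+h'\le\gamma<1$, the remaining part contributes at most
\[
Cr_x^{h'}\int_0^{r_x}\tau^{-h-h'}\log^p(e/\tau)\,d\tau\le Cr_x^{-h}.
\]
If $h+h'>\gamma$, the leg was alone at $x$. For $\tau<r_x/2$ we then omit $x$ from the location of $X_y$. Replacing $x$ by $y$ changes every nearest-neighbor distance by a factor of at most $2$, so $w_p(X_y)\le C^nw_p(X)$ directly.
\end{proof}

In the next three lemmas, $G_{ik}$ is the matrix attached to $Z$ in \eqref{eq:Gdiag}.

\begin{lemma}\label{lem:onsager}
Let $d=2$, and let $\alpha=(\alpha_x)_{x\in Z}$ be real, with $|\alpha_x|^2\le4\pi$. Then
\[
\big|e^{-\alpha\cdot G\alpha/2}\big|\le C^n\prod_{x\in Z}r_x^{-|\alpha_x|^2/4\pi}.
\]
\end{lemma}
\begin{proof}
Choose disjoint geodesic balls $B_x$ of radius $cr_x$, for a small fixed $c$. Choose bump functions $\chi_x$ supported in $B_x$, equal to $1$ on the ball of half the radius, with $|\nabla\chi_x|\le C/r_x$. Put
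\[
f_x=(1-\chi_x)\,G(\cdot,x)+\chi_x\,\frac1{2\pi}\log\frac1{r_x}.
\]
This function is smooth, and $A_0f_x$ is supported in $B_x$. For $y\ne x$ we have $f_y=G(\cdot,y)$ on $B_x$, and so $\ip{A_0f_x,f_y}=f_x(y)=G(x,y)$.

In terms of the geodesic distance $\varrho$ to $x$, we have $G(\cdot,x)=-\frac1{2\pi}\log\varrho+O(1)$ and $|\nabla G(\cdot,x)|=\frac1{2\pi\varrho}+O(1)$. Hence
\[
\ip{A_0f_x,f_x}=\int_M\big(|\nabla f_x|^2+\mu^2f_x^2\big)=\frac1{2\pi}\log\frac1{r_x}+O(1).
\]
Positivity of $A_0$, applied to $\sum\alpha_xf_x$, now gives
\[
\sum_{x\ne y}\alpha_x\cdot\alpha_y\,G(x,y)\ge-\sum_x\frac{|\alpha_x|^2}{2\pi}\log\frac1{r_x}-Cn .
\]
The diagonal entries \eqref{eq:Gdiag} are bounded, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:gram}
For $\psi$-legs of types $a_1,\dots,a_{2q}$ at points $x_1,\dots,x_{2q}$ of $Z$, not necessarily distinct, the matrix of their contractions satisfies
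\[
|\pf(G_{ik})|\le C^q\prod_ir_{x_i}^{-h_{a_i}} .
\]
The constant depends on the skew kernel $G$ only through \eqref{eq:kernel} and a bound on its diagonal entries.
\end{lemma}
\begin{proof}
The matrix is block diagonal, so we may consider a single type, of dimension $h>0$. Use a smooth dyadic partition in $|x-y|$ to write $G=\sum_{l\ge0}G_l$ off the diagonal, with $G_l$ supported where $2^{-l-1}\le|x-y|\le2^{1-l}$. Let $\mathcal H_l$ be the Sobolev space of sections with norm
\[
\|f\|_l^2=2^{ld}\sum_{i\le d}2^{-2li}\|\nabla^if\|_{L^2}^2 .
\]
By the rescaled Sobolev inequality, evaluation at a point has norm at most $C$ on $\mathcal H_l$, uniformly in $l$. By \eqref{eq:kernel} with $\sigma=2h$, we have $\|G_le_i\|_l\le C2^{2lh}$.

Define a vector and a covector of $\bigoplus_l\mathcal H_l$ by
\[
v_i=\big(2^{-lh}G_le_i\big)_l,\qquad v'_i=\big(2^{lh}e_i\big)_l ,
\]
keeping only the components with $2^{1-l}\ge r_{x_i}$. Both have norm at most $Cr_{x_i}^{-h}$. If $x_i\ne x_k$, then $|x_i-x_k|\ge\max(r_{x_i},r_{x_k})$. No contributing scale has then been omitted, so $v_k'(v_i)=G_{ik}$.

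For legs at one point $x$, the difference $G_{ik}-v_k'(v_i)$ is a bilinear form on the fiber, of norm at most $Cr_x^{-2h}$. We correct it by adding to the Hilbert space one orthogonal copy of the fiber for each $x\in Z$. The bounds on the norms persist. Gram's inequality gives $|\det(G_{ik})|\le\prod_i\|v_i\|\|v_i'\|$, and $\pf^2=\det$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $X$ be a monomial in $u,\xi$ of length at most $m$, multiplied by a monomial in $\theta,\zeta$, and let it contain $k$ antifields in all. For $0\le t\le1$, we can write $\Theta_te^{(1-t^2)\partial_G}X$ as a finite sum $\sum c_YY$ of such monomials, located at $Z$, with
\[
\sum|c_Y|\,w_p(Y)\le t^k\,C^{n+1}L^m\,w_p(X).
\]
\end{lemma}
\begin{proof}
Expand by \eqref{eq:wick} and Wick's theorem, with $s=1-t^2$. The antifields are untouched, apart from the factor $t^k$.

Each $\phi$-leg is retained, or contracted with another $\phi$-leg, or replaced by a component of $isG\alpha$. There are at most $m$ such legs, and the bosonic entries of $G$ are $O(L)$. These choices cost at most $(C(n+1)L)^m$. The at most $\ell$ variables $\theta_i$ have bounded contractions, and they cost at most $(C(n+1))^\ell$.

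There are at most $C^n$ ways to choose which of the remaining $\psi$-legs are contracted among themselves. For each choice, the sum over pairings is a Pfaffian times a power of $s$. By Lemma \ref{lem:gram}, it is at most $C^n$ times the weight of the legs removed.

Finally, by Lemma \ref{lem:onsager}, the factor $e^{-s\,\alpha\cdot G\alpha/2}$ is at most $C^n\prod r_x^{-s|\alpha_x|^2/4\pi}$. The scaling $\Theta_t$ replaces $\alpha_x$ by $t\alpha_x$, so the new exponentials have weight $\prod r_x^{-t^2|\alpha_x|^2/4\pi}$. Since $s+t^2=1$, the product of these two factors is $C^n$ times the weight of the original exponentials.
\end{proof}

\begin{thebibliography}{DGT}
\bibitem[BF]{BF} J.-M. Bismut and D. Freed, \emph{The analysis of elliptic families I}, Comm. Math. Phys. 106 (1986).
\bibitem[BFR]{BFR} D. Bahns, K. Fredenhagen and K. Rejzner, \emph{Local nets of von Neumann algebras in the sine-Gordon model}, Comm. Math. Phys. 383 (2021).
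\bibitem[C]{C} K. Costello, \emph{Renormalization and Effective Field Theory}, Amer. Math. Soc., 2011.
\bibitem[Ca]{Ca} E. Caianiello, \emph{Number of Feynman graphs and convergence}, Nuovo Cimento 3 (1956).
\bibitem[CG]{CG} K. Costello and O. Gwilliam, \emph{Factorization Algebras in Quantum Field Theory}, vols. 1 and 2, Cambridge Univ. Press, 2017 and 2021.
\bibitem[DGT]{DGT} F. De Vecchi, M. Gubinelli and M. Turra, \emph{A singular integration by parts formula for the exponential Euclidean QFT on the plane}, arXiv:2212.05584.
\bibitem[F]{F} J. Fr\"ohlich, \emph{Classical and quantum statistical mechanics in one and two dimensions: two-component Yukawa and Coulomb systems}, Comm. Math. Phys. 47 (1976).
\bibitem[Fr]{Fr} D. Freed, \emph{On determinant line bundles}, in Mathematical Aspects of String Theory, World Scientific, 1987.
\bibitem[FR]{FR} K. Fredenhagen and K. Rejzner, \emph{Batalin-Vilkovisky formalism in perturbative algebraic quantum field theory}, Comm. Math. Phys. 317 (2013).
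\bibitem[GH]{GH} O. Gwilliam and R. Haugseng, \emph{Linear Batalin-Vilkovisky quantization as a functor of $\infty$-categories}, Selecta Math. 24 (2018).
\bibitem[GK]{GK} K. Gaw\k edzki and A. Kupiainen, \emph{Gross-Neveu model through convergent perturbation expansions}, Comm. Math. Phys. 102 (1985).
\bibitem[GP]{GP} J. Gunson and L. Panta, \emph{Two-dimensional neutral Coulomb gas}, Comm. Math. Phys. 52 (1977).
\bibitem[GR]{GR} O. Gwilliam and K. Rejzner, \emph{The observables of a perturbative algebraic quantum field theory form a factorization algebra}, arXiv:2212.08175.
\bibitem[GuP]{GuP} M. Gubinelli and P. Paulovics, \emph{Composite local observables of sine-Gordon via stochastic analysis}, arXiv:2611.14296.
\bibitem[JF]{JF} T. Johnson-Freyd, \emph{Homological perturbation theory for nonperturbative integrals}, arXiv:1206.5319.
\bibitem[JSW]{JSW} J. Junnila, E. Saksman and C. Webb, \emph{Imaginary multiplicative chaos: moments, regularity and connections to the Ising model}, arXiv:1806.02118.
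\bibitem[Q]{Q} D. Quillen, \emph{Determinants of Cauchy-Riemann operators over a Riemann surface}, Funct. Anal. Appl. 19 (1985).
\bibitem[R]{R} E. Rabinovich, \emph{The Batalin-Vilkovisky formalism and the determinant line bundle}, arXiv preprint, August 2019.
\bibitem[St]{St} E. Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, 1993.
\end{thebibliography}
\end{document}
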